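\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[Bergman completeness of Reinhardt domains]
{A short proof of Zwonek's criterion for Bergman completeness of Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zwonek's theorem, which determines the bounded
pseudoconvex Reinhardt domains that are Bergman complete.
\end{abstract}

\maketitle

\section{Introduction}

For bounded domains, Bergman completeness implies pseudoconvexity
(see \cite{Bre}) and is implied by hyperconvexity (see \cite{BP}, \cite{Her}).
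Neither implication can be reversed among Reinhardt domains, as the punctured
disc and an example in \cite{Her} show. W.~Zwonek found the exact condition for
this class (see \cite{Zwo}): completeness fails if and only if a ray of
rational direction in the logarithmic image leads to a boundary point of the
domain. We know of no later proof that proceeds differently from his.

The difficult implication is the sufficiency of the condition. In \cite{Zwo} it
has two main ingredients. The first is an approximation lemma for closed convex
cones. It is obtained from Kronecker's theorem for subspaces, then for
relatively interior directions of a cone, and finally for all directions by
induction along a flag of supporting subspaces. Its application requires a
further division into cases. The second is Pflug's theorem on the growth of the
Bergman kernel under an outer cone condition (see \cite{Pfl1}).

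We replace both ingredients. The support function of a convex set defines a
non-symmetric distance to the lattice $\ZZ^m$. The zeros of this distance form a
closed subsemigroup of the torus, hence a subgroup, and one application of
Kronecker's theorem to this subgroup gives a stronger approximation lemma
(Lemma~\ref{dioph}). There is no induction, the faces of the cone play no role,
and the direction is arbitrary, so the division into cases disappears too.
In place of Pflug's theorem we use an explicit sequence of monomials
(Lemma~\ref{peak}).

The general plan remains Zwonek's: one tests Kobayashi's criterion on monomials,
multiplies them by other monomials, and projects onto the coordinates that do
not vanish on the domain. Lemma~\ref{mono} and the argument for necessity are
also his, and we prove them again. No result of \cite{Zwo} is assumed.

\section{Definitions and statement of results}

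Write $\RR_+:=[0,\infty)$, $\RR_-:=(-\infty,0]$, $\CC_*:=\CC\setminus\{0\}$,
$\one:=(1,\dots,1)$ and $V_j:=\{z\in\CC^n:z_j=0\}$. The standard basis of
$\RR^n$ is $e_1,\dots,e_n$.

For a bounded domain $D\subset\CC^n$, let $L^2_h(D)$ be the space of square
integrable holomorphic functions, with norm $\|\cdot\|_D$. The Bergman kernel
and the Bergman metric are given by
\[
K_D(z):=\sup_{f\in L^2_h(D)\setminus\{0\}}\frac{|f(z)|^2}{\|f\|_D^2},
\qquad
\beta_D(z;X)^2:=\sum_{j,k=1}^n
\frac{\partial^2\log K_D(z)}{\partial z_j\partial\bar z_k}X_j\bar X_k .
\]
We call $D$ \emph{Bergman complete} if every Cauchy sequence for the distance
induced by $\beta_D$ converges in $D$.

A domain $D$ is \emph{Reinhardt} if it is invariant under rotations of the
individual coordinates. Its logarithmic image is
\[
\log D:=\{(\log|z_1|,\dots,\log|z_n|):z\in D\cap\CC_*^n\}.
\]
The monomials $z^\alpha$, $\alpha\in\ZZ^n$, that belong to $L^2_h(D)$ form an
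orthogonal basis of this space (see e.g.\ \cite[\S3]{CEM}). Thus
$K_D(z)=\sum|z^\alpha|^2/\|z^\alpha\|_D^2$, the sum being taken over these
monomials.

\begin{proposition}[see {\cite[Chapter 1]{JP}}]\label{reinh}
A Reinhardt domain $D$ is pseudoconvex if and only if $\log D$ is convex and,
for each $j$ with $D\cap V_j\ne\emptyset$, multiplication of the $j$-th
coordinate by any $\lambda\in\CC$, $|\lambda|\le1$, maps $D$ into $D$.
\end{proposition}

From now on $D$ is a bounded pseudoconvex Reinhardt domain. Fix $a\in\log D$
and define, as in \cite{Zwo},
\begin{align*}
\fC(D)&:=\{v\in\RR^n:a+\RR_+v\subset\log D\},\\
\fC'(D)&:=\{v\in\fC(D):\overline{\exp(a+\RR_+v)}\not\subset D\},
\end{align*}
where $\exp$ acts coordinatewise. The recession cone $\fC(D)$ is closed, convex
and independent of $a$. It contains every limit of vectors $x^\nu/\|x^\nu\|$
with $x^\nu\in\log D$ and $\|x^\nu\|\to\infty$ (see \cite[\S8]{Roc}). Since $D$
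is bounded, $\fC(D)\subset\RR_-^n$.

Number the coordinates so that $D\cap V_j=\emptyset$ exactly for $j\le m$, where
$0\le m\le n$, and put $\pi(x):=(x_1,\dots,x_m)$. By Proposition~\ref{reinh},
\begin{equation}\label{axes}
-e_j\in\fC(D)\quad\text{for } j>m.
\end{equation}
For $v\in\fC(D)$, the point $\lim_{t\to\infty}\exp(a+tv)$ is obtained from
$\exp a$ by setting to zero the coordinates with $v_j<0$. So the same
proposition gives
\begin{equation}\label{prime}
\fC'(D)=\{v\in\fC(D):\pi(v)\ne0\}.
\end{equation}

We shall prove the following.

\begin{theorem}[Zwonek]\label{main}
Let $D\subset\CC^n$ be a bounded pseudoconvex Reinhardt domain. The following
are equivalent:
\begin{itemize}
\item[(i)] $D$ is Bergman complete;
\item[(ii)] $\fC'(D)\cap\QQ^n=\emptyset$.
\end{itemize}
\end{theorem}

Besides the standard facts above we need two classical theorems. Both are also
used, in closely related forms, in \cite{Zwo}.

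\begin{theorem}[Kobayashi; see \cite{Kob1}, \cite{Kob2}]\label{kob}
A bounded domain $\Omega\subset\CC^n$ is Bergman complete provided that
$|f(z)|/\sqrt{K_\Omega(z)}\to0$ as $z\to\partial\Omega$ for all $f$ in a family
whose linear span is dense in $L^2_h(\Omega)$.
\end{theorem}

\begin{theorem}[Kronecker; see {\cite[Chapter VII, \S1]{Bou}}]\label{kron}
Let $G\supset\ZZ^m$ be a closed subgroup of $\RR^m$ and let
\[
\Lambda:=\{w\in\ZZ^m:\ip gw\in\ZZ\text{ for all }g\in G\}.
\]
Then $G=\{g\in\RR^m:\ip gw\in\ZZ\text{ for all }w\in\Lambda\}$.
\end{theorem}

\section{Auxiliary results}

The first two lemmas concern monomials on $D$. The third contains all the
arithmetic of the proof.

\begin{lemma}[cf.\ {\cite[Lemma 5]{Zwo}}]\label{mono}
Let $\alpha\in\ZZ^n$. Then $z^\alpha\in L^2_h(D)$ if and only if
$\ip{\alpha+\one}{w}<0$ for all $w\in\fC(D)\setminus\{0\}$.
\end{lemma}

\begin{proof}
In logarithmic polar coordinates,
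\[
\int_{D\cap\CC_*^n}|z^\alpha|^2=(2\pi)^n\int_{\log D}e^{2\ip{\alpha+\one}{x}}\,dx .
\]
Suppose $\ip{\alpha+\one}{w}\ge0$ for some $w\in\fC(D)\setminus\{0\}$, and take
a ball $U\subset\log D$. The set $U+\RR_+w\subset\log D$ has infinite volume,
and on it the integrand has a positive lower bound. So the integral diverges.

Conversely, assume the strict inequalities. There is $\varepsilon>0$ such that
$\ip{\alpha+\one}{x}\le-\varepsilon\|x\|$ for all $x\in\log D$ with
$\|x\|\ge1/\varepsilon$. Otherwise a limit of normalized counterexamples would
be a unit vector $w\in\fC(D)$ with $\ip{\alpha+\one}{w}\ge0$. Hence the integral
converges. Finally, \eqref{axes} gives $\alpha_j\ge0$ for $j>m$, so $z^\alpha$
is holomorphic on $D$.
\end{proof}

Approximating real exponents by integers is a familiar device for Reinhardt
domains (cf.\ \cite{Pfl2}, \cite{JP}). In the next lemma it is enough to round
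them up.

\begin{lemma}\label{peak}
Let $z^0\in\partial D$ and $z^0_j\neq0$ for all $j\le m$. Then there is a
uniformly bounded sequence of holomorphic functions $h_k$ on $D$ such that
$h_k\to0$ pointwise on $D\cap\CC_*^n$ and $\lim_{z\to z^0}h_k(z)=1$ for each $k$.
\end{lemma}

\begin{proof}
Put $S:=\{j:z_j^0\ne0\}$ and
$A:=\{y\in\RR^n:y_j=\log|z_j^0|\text{ for }j\in S\}$. Every $j\notin S$
satisfies $D\cap V_j\ne\emptyset$. If $A$ met $\log D$, Proposition~\ref{reinh}
would therefore give $z^0\in D$. So the open convex set $\log D$ is disjoint
from $A$, and there is $u\in\RR^n$ with $\ip ux<\ip uy$ for $x\in\log D$,
$y\in A$. As $\ip u\cdot$ is bounded below on $A$, we have $u_j=0$ for
$j\notin S$. Thus
\[
\rho(z):=\prod_{j\in S}|z_j/z_j^0|^{u_j}<1,\qquad z\in D\cap\CC_*^n .
\]
Define $h_k(z):=\prod_{j\in S}(z_j/z_j^0)^{\lceil ku_j\rceil}$, and choose
$R\ge1$ with $|z_j/z^0_j|\le R$ for $z\in D$, $j\in S$. Then
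$|h_k|\le R^n\rho^k$ on $D\cap\CC_*^n$. By Riemann's theorem $h_k$ extends
holomorphically to $D$, with $|h_k|\le R^n$. Its formula is continuous at $z^0$
and has the value $1$ there.
\end{proof}

The following lemma extends \cite[Lemma 10]{Zwo}, where $\Gamma$ is closed,
contains no line, and contains $v$.

\begin{lemma}\label{dioph}
Let $B\subset\RR^m$ be a compact convex set with $0\in B$. Assume that the cone
$\Gamma:=\RR_+B$ satisfies $\Gamma\cap\QQ^m=\{0\}$. Then for any
$v\in\RR^m\setminus\{0\}$ and $\delta>0$ there is $\gamma\in\ZZ^m$ with
\[
\ip\gamma v>0\qquad\text{and}\qquad\ip\gamma w<\delta\quad\text{for all }w\in B.
\]
\end{lemma}

\begin{proof}
Let $P$ be the convex hull of $B\cup\{-v\}$, and put
\[
q(x):=\max_{w\in P}\ip xw,\qquad d(x):=\inf_{\gamma\in\ZZ^m}q(x+\gamma),
\qquad G:=d^{-1}(0).
\]
Both $q$ and $d$ are non-negative, subadditive, Lipschitz and zero at $0$, and
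$d$ is $\ZZ^m$-periodic. So $G$ is closed, contains $\ZZ^m$, and $G+G\subset G$.
For $g\in G$, the pigeon-hole principle gives integers $k\ge1$ with $kg$
arbitrarily close to $\ZZ^m$. Then $(k-1)g\in G$ is arbitrarily close to
$-g+\ZZ^m$, whence $-g\in G$. Thus $G$ is a group. Let $\Lambda$ be as in
Theorem~\ref{kron} and let $L$ be its real linear span. That theorem gives
$L^\perp\subset G$.

We first show that
\begin{equation}\label{incl}
L\subset\RR_+P=\Gamma-\RR_+v .
\end{equation}
Since $\Lambda=-\Lambda$ and $\RR_+P$ is a convex cone, it suffices to consider
$w\in\Lambda$. Suppose $w\notin\RR_+P$. For $\nu=1,2,\dots$, separating $w$ from
the compact convex set $\nu P$ gives $x^\nu$ with $\ip{x^\nu}{w}>\nu q(x^\nu)\ge0$.
Rescale $x^\nu$ so that $\ip{x^\nu}{w}=1/2$. Then $d(x^\nu)\le q(x^\nu)\to0$. A
subsequence of $(x^\nu)$ converges modulo $\ZZ^m$ to some $g$. We get $g\in G$
and $\ip gw\in\frac12+\ZZ$, contrary to $w\in\Lambda$.

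Next, $v\notin L$. Suppose otherwise. By \eqref{incl}, for every $w\in L$ there
is $t\ge0$ with $w+tv\in\Gamma\cap L$. Taking $w=v$ shows that
$v\in\Gamma\cap L$. Hence the convex cone $\Gamma\cap L$ spans $L$, and so has
non-empty interior in $L$. But $L\ne\{0\}$ is spanned by integer vectors, so the
non-zero rational vectors are dense in $L$. One of them lies in $\Gamma$, which
is excluded.

We can therefore choose $g\in L^\perp$ with $\ip gv>0$, so small that
$\ip gw<\delta/2$ for $w\in B$. As $-g\in G$, there is $\gamma\in\ZZ^m$ with
\[
q(\gamma-g)<\min\{\ip gv,\delta/2\}.
\]
Since $-v\in P$, we have $\ip{g-\gamma}{v}<\ip gv$, that is, $\ip\gamma v>0$.
Since $B\subset P$, we have $\ip\gamma w<\ip gw+\delta/2<\delta$ for $w\in B$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)}]
We follow \cite{Zwo}. If (ii) fails, there is $v\in\fC'(D)\cap\ZZ^n$, and
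$v\neq0$. The polynomial map
\[
\varphi(\lambda):=(e^{a_1}\lambda^{-v_1},\dots,e^{a_n}\lambda^{-v_n})
\]
sends $\{0<|\lambda|<1\}$ into $D$, while $\varphi(0)\notin D$. In the series
for $K_D(\varphi(\lambda))$, the monomial $z^\alpha$ contributes a positive
multiple of $|\lambda|^{-2\ip\alpha v}$. By Lemma~\ref{mono} the integers
$-\ip\alpha v$ that occur are greater than $\ip\one v$. If $l$ is the least of
them, then
\[
K_D(\varphi(\lambda))=|\lambda|^{2l}F(|\lambda|^2),\qquad 0<|\lambda|<1,
\]
where $F$ is a power series convergent in the unit disc and $F(0)>0$. Hence
\[
\beta_D(\varphi(\lambda);\varphi'(\lambda))^2
=\frac{\partial^2}{\partial\lambda\,\partial\bar\lambda}\log F(|\lambda|^2)
\]
is bounded near $0$. So $(\varphi(1/\nu))_{\nu\ge2}$ is a Cauchy sequence for
the Bergman distance, and it has no limit in $D$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(i)}]
Let $f=z^\alpha\in L^2_h(D)$ and let $D\ni z^\nu\to z^0\in\partial D$. By
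Theorem~\ref{kob} it suffices to show that $|f(z^\nu)|/\sqrt{K_D(z^\nu)}\to0$
along a subsequence. If $h$ is holomorphic on $D$, $fh\in L^2_h(D)$ and
$h(z^\nu)\neq0$, then the definition of $K_D$ gives
\begin{equation}\label{mult}
\frac{|f(z^\nu)|}{\sqrt{K_D(z^\nu)}}\le\frac{\|fh\|_D}{|h(z^\nu)|}.
\end{equation}

Suppose first that $z_j^0\neq0$ for all $j\le m$. Apply \eqref{mult} to the
functions $h_k$ of Lemma~\ref{peak}. As $\nu\to\infty$, the upper limit of the
left side is at most $\|fh_k\|_D$ for every $k$. These norms tend to $0$ by
dominated convergence.

Suppose now that $z_j^0=0$ for some $j\le m$. The vectors
\[
x^\nu:=(\log|z^\nu_1|,\dots,\log|z^\nu_m|)\in\RR^m
\]
are well defined and $\|x^\nu\|\to\infty$. Passing to a subsequence, we may
assume that $x^\nu/\|x^\nu\|\to v\neq0$. By Lemma~\ref{mono} and compactness,
there is $\delta>0$ such that $\ip{\alpha+\one}{w}\le-\delta$ for all unit
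vectors $w\in\fC(D)$. Put
\[
B:=\pi(\{w\in\fC(D):\|w\|\le1\}).
\]
This set is compact and convex, contains $0$, and $\RR_+B=\pi(\fC(D))$. If
$w\in\fC(D)$ and $\pi(w)\in\QQ^m$, then by \eqref{axes} we can decrease
$w_{m+1},\dots,w_n$ to rational values without leaving $\fC(D)$. So (ii) and
\eqref{prime} force $\pi(w)=0$. Thus Lemma~\ref{dioph} applies to $B$, $v$ and
$\delta$, and provides $\gamma\in\ZZ^m$.

The function $h(z):=z_1^{\gamma_1}\cdots z_m^{\gamma_m}$ is holomorphic and has
no zeros on $D$. For unit vectors $w\in\fC(D)$ we have
$\ip{\alpha+\one}{w}+\ip\gamma{\pi(w)}<0$, so $fh\in L^2_h(D)$ by
Lemma~\ref{mono}. Moreover,
\[
\log|h(z^\nu)|=\ip\gamma{x^\nu}=\|x^\nu\|\,\bigl(\ip\gamma v+o(1)\bigr)\to+\infty .
\]
Hence the right side of \eqref{mult} tends to $0$.
\end{proof}

\section{Concluding remarks}

Lemma~\ref{dioph} says that a certain open convex set contains a lattice point.
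The idea that a rational subspace must be responsible when such a set has no
lattice point comes from Lov\'asz's theorem on maximal lattice-free convex sets
(see \cite{Lov}, and \cite{BCCZ}, \cite{Ave} for complete proofs). A related
one-sided approximation problem was studied by Handelman and Roy
(see \cite{HR}). None of these results is used above.

It matters that $\Gamma$ need not be closed in Lemma~\ref{dioph}. The arXiv
version of \cite{Zwo} treats $\pi(\fC(D))$ as a closed cone, but this can fail
even under (ii). Consider the closed convex cone
\[
C:=\{-(r,s,\sqrt2\,s,t):r,s,t\ge0,\ r^2\le st\}\subset\RR^4,
\]
and let $U$ be the open unit ball of $\RR^4$. Let $D$ consist of all
$z\in\CC_*^3\times\CC$ such that
$(|z_1|,|z_2|,|z_3|)=(e^{x_1},e^{x_2},e^{x_3})$ and $|z_4|\le e^{x_4}$ for some
$x\in C+U$. This is a bounded pseudoconvex Reinhardt domain with
$\log D=C+U$, $\fC(D)=C$ and $m=3$. The cone
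\[
\pi(C)=\{-(r,s,\sqrt2\,s):r\ge0,\ s>0\}\cup\{0\}
\]
contains no non-zero rational vector, so (ii) holds. Its closure, however,
contains $(-1,0,0)$. The proof in Section~3 covers such domains, because it uses
only the compactness of $B$.

\end{document}
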